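\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{constr}[thm]{Construction}

\newcommand{\E}{\mathcal E}
\newcommand{\sC}{\mathcal C}
\newcommand{\sU}{\mathcal U}
\newcommand{\sO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Gen}{\mathrm{Gen}}
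\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\et}{\text{\'et}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\HH}[1]{\ensuremath{(\mathrm H_{#1})}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title[Milnor excision and cdarc descent]{Milnor excision and cdarc descent in infinite valuative dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finitary cdh sheaf, Elmanto, Hoyois, Iwasa, and Kelly showed that excision on henselian valuation rings implies Milnor excision if the base has finite valuative dimension, and cdarc descent if the sheaf is truncated. We determine exactly when these implications hold for arbitrary sheaves. The first holds over a scheme if and only if the $\infty$-topos of its valuative spectrum is hypercomplete. Milnor excision implies descent along the cdarc covers of a ring if and only if its Berkovich spectrum is finite-dimensional. Neither condition implies the other. Both hold in finite type over any valuation ring, where we bound the cdh homotopy dimension by the relative dimension plus two. This bound is sharp.
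\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A\to B$ be a map of commutative rings carrying an ideal $I\subset A$ bijectively onto an ideal of $B$. The diagram
\[
\begin{tikzcd}
A \ar{r} \ar{d} & B \ar{d} \\
A/I \ar{r} & B/IB
\end{tikzcd}
\]
is then called a \emph{Milnor square}, and \emph{Milnor excision} is the requirement that a functor turn all such diagrams into pullbacks. A prime ideal $\p$ in a valuation ring $V$ gives an example, with $A=V$, $B=V_\p$, and $I=\p$ \cite{HKe}. Bhatt and Mathew discovered that for truncated finitary h sheaves these examples control all the others \cite{BM}. Elmanto, Hoyois, Iwasa, and Kelly carried this over to the cdh topology. For a finitary cdh sheaf $F\colon\Sch_S^\op\to\sC$, with $\sC$ compactly generated, they compare three conditions:
\begin{enumerate}
\item \emph{henselian v-excision}, which is excision for the above pairs $(V,\p)$ with $V$ henselian;
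\item Milnor excision;
\item \v Cech descent along \emph{cdarc covers}, which are the qcqs morphisms that are surjective on henselian valuation rings of rank $\leq1$.
\end{enumerate}
Their main theorem \cite[Theorem 3.3.4]{EHIK} gives $(3)\Rightarrow(2)\Rightarrow(1)$ always, $(1)\Rightarrow(2)$ when $S$ has finite valuative dimension, and $(1)\Rightarrow(3)$ when the compact objects of $\sC$ are cotruncated. It has become a standard tool; see \cite{EHIK2} and \cite[\S2.2.4]{BEM}.

We find the optimal hypotheses under which these converses hold with no truncatedness assumption. They involve two spaces of valuations. The \emph{valuative spectrum} $\Val(S)$ is the set of valuations on residue fields of $S$ together with a center on $S$, with the topology generated by the sets $\{|a|\leq|b|\}$.

\begin{thmA}[see Theorems \ref{thm:hyper} and \ref{thm:excision}]
For a scheme $S$, the following are equivalent:
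\begin{enumerate}
\item[(a)] for every compactly generated $\sC$ and every finitary cdh sheaf $\Sch_S^\op\to\sC$, henselian v-excision implies Milnor excision;
\item[(b)] the $\infty$-topos $\Shv_\cdh(\Sch_S^{\mathrm{lfp}})$ is hypercomplete;
\item[(c)] the $\infty$-topos of sheaves on the topological space $\Val(S)$ is hypercomplete.
\end{enumerate}
\end{thmA}

We call such a scheme \emph{valuatively hypercomplete}. The second space is the \emph{Berkovich spectrum} $\M(A)$ of a trivially normed ring $A$, that is, the compact Hausdorff space of multiplicative nonarchimedean seminorms $A\to[0,1]$ \cite{Ber}.

\begin{thmB}[see Theorem \ref{thm:descent}]
For a commutative ring $A$, the following are equivalent:
\begin{enumerate}
\item[(a)] for every compactly generated $\sC$, every finitary cdh sheaf $\Sch_A^\op\to\sC$ satisfying Milnor excision has descent along all cdarc covers of $\Spec A$;
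\item[(b)] $\M(A)$ has finite covering dimension.
\end{enumerate}
\end{thmB}

The two conditions together are necessary and sufficient for (1) to imply descent along the cdarc covers of $\Spec A$ (Corollary \ref{cor:both}). These are statements about all sheaves at once. A particular sheaf, such as a truncated one, may satisfy descent more generally.

The next two results show that the conditions hold well beyond finite valuative dimension.

\begin{thmC}[see Corollary \ref{cor:class}]
Locally noetherian schemes are valuatively hypercomplete. So are all schemes whose valuations have finite rank, and spectra of products of valuation rings. The property ascends along any morphism whose residue field extensions have finite transcendence degree.
\end{thmC}

\begin{thmD}[see Theorem \ref{thm:dplus2} and Example \ref{ex:sharp}]
Let $X$ be a qcqs scheme over a valuation ring of arbitrary rank, with residue field extensions of transcendence degree $\leq d$. Then the cdh $\infty$-topos of $X$ has homotopy dimension $\leq d+2$. For every $d$ this bound is attained.
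\end{thmD}

The earlier bound by the valuative dimension \cite[Theorem 2.4.15]{EHIK} grows with the rank of the base. Finite homotopy dimension implies the conditions of Theorems A and B, but these two conditions are independent of each other. Here $k$ is an algebraically closed field and $K=k(x_1,x_2,\dots)$:
\[
\begin{array}{l|cc}
A & \text{Theorem A} & \text{Theorem B}\\ \hline
\text{of finite type over a valuation ring} & \text{yes} & \text{yes}\\
\text{Nagata's infinite-dimensional noetherian ring} & \text{yes} & \text{no}\\
k+sK[[s]] & \text{no} & \text{yes}\\
k[x_1,x_2,\dots] & \text{no} & \text{no}
\end{array}
\]
In particular, $(1)\Rightarrow(2)$ fails over a scheme with two points. In \S\ref{sub:examples} we also write down a sheaf that vanishes on all local rings and violates Milnor excision, as well as a hypercomplete counterexample to $(1)\Rightarrow(2)$. What survives over every base is that Milnor excision reduces to the base changes of one universal square (Proposition \ref{prop:elementary}).

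Several ideas are borrowed. Arguments by minimal counterexample are used in the same way in \cite{CM} and \cite{EHIK}, and the subdivision of a valuation ring into intervals comes from \cite{BM}. Lemmas \ref{lem:cut} and \ref{lem:intermediate} are modeled on the study of pushforward along open immersions in \cite[\S4]{EHIK2}. Proving unbounded descent through uniform nilpotence of a \v Cech tower follows \cite{CM}. Finitary arc sheaves are studied through Berkovich spectra in \cite{Sch}, and the failure of descent on infinite-dimensional compact spaces is discussed in \cite{Hai}. Construction \ref{con:cube} is an algebraic form of the Hilbert cube example \cite[Counterexample 6.5.4.8]{HTT}.

\subsection*{Notation}

We abbreviate ``henselian valuation ring'' to \emph{hvr}. For a function $a$ on a scheme $Y$, we write $Y/a$ for its zero scheme and $Y[1/a]$ for the complement. Cofiltered limits of schemes have affine transition maps, and a presheaf is \emph{finitary} if it turns such limits of qcqs schemes into colimits.

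Connectivity is indexed as in \cite{HTT}, so that $0$-connective spaces are the nonempty ones. For $0\leq n\leq\infty$, an $\infty$-topos \emph{satisfies} \HH{n} if each of its $n$-connective objects has a global section. For finite $n$ this means homotopy dimension $\leq n$. Passing to path objects shows that $(n+k)$-connective objects then have $k$-connective global sections.

\section{The cdh topology and the valuative spectrum}

This section analyzes the cdh $\infty$-topos of $X$ by fibering it over $\Val(X)$. After the recollections of \S\ref{sub:finitary}, we attach subtopoi to certain subsets of $\Val(X)$ in \S\ref{sub:windows}. We bound their homotopy dimension in \S\ref{sub:height}, prove a relative bound in \S\ref{sub:relative}, and characterize hypercompleteness in \S\ref{sub:hyper}. The scheme $X$ is qcqs unless otherwise stated.

\subsection{Finitary sheaves}\label{sub:finitary}

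For any scheme $X$, let $\E(X)\simeq\Shv_\cdh(\Sch_X^{\mathrm{lfp}})$ be the $\infty$-topos of finitary cdh sheaves of spaces on $\Sch_X$. We call its objects \emph{sheaves on $X$}, and write $h_Y$ for the sheaf associated with $Y\in\Sch_X^{\mathrm{lfp}}$. For $X$ qcqs we use the following facts.
\begin{enumerate}
\item[(E1)] A finitary presheaf on qcqs $X$-schemes is a sheaf if and only if it sends $\varnothing$ to $*$, and Nisnevich squares and abstract blowup squares to cartesian squares. The latter need not be finitely presented \cite[2.1.5, 2.1.6, 2.1.8]{EHIK}. Hence sheaves are nilinvariant, filtered colimits are computed objectwise, and the restriction $F\mapsto F_{X'}$ along any $X'\to X$ preserves colimits and finite limits.
\item[(E2)] The points of $\E(X)$ are the functors $F\mapsto F(W)$, for $W$ an hvr over $X$, and $h_Y(W)=Y(W)$ \cite[\S2.1]{EHIK}. For any finitary topology on $\Sch_X^{\mathrm{fp}}$, the connectivity of a map of sheaves can be tested on points \cite[A.3.1.3, A.4.0.5]{SAG}.
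\item[(E3)] If $W$ is an hvr and $\p\subset\q$ are primes, then $(W/\p)_\q$ is an hvr \cite[Lemma 3.3.5]{EHIK}.
\item[(E4)] For $X$ integral, there is a functor $\cl$ from $\E(X)$ to the Nisnevich $\infty$-topos of the Riemann--Zariski space of $X$ that preserves colimits and finite limits. The global sections of $\cl(F)$ are $\colim_YF(Y)$, where $Y$ runs over the modifications of $X$, and the same formula computes its local sections \cite[2.4.11, 2.4.13]{EHIK}. In particular, $\cl(h_{X/a})$ is initial for $a\neq0$.
\end{enumerate}

If $X=\lim_iX_i$ with projections $p_i$, then
\begin{equation}\label{eq:approx}
F\simeq\colim_ip_i^*p_{i*}F\qquad\text{for all }F\in\E(X),
\end{equation}
because $p_i^*p_{i*}F(Y)=F(Y\times_{X_i}X)$ and $Y=\lim_iY\times_{X_i}X$. We apply this with $X_i$ of finite type over $\Z$.

The same formula holds for a cofiltered limit $B=\lim_iB_i$ of spectral spaces, or of compact Hausdorff spaces. Moreover, $\Gamma(B,G)\simeq\colim_j\Gamma(B_j,G)$ for $G$ pulled back from some $B_i$. Indeed, $\Shv(B)=\lim_i\Shv(B_i)$ and all the direct images preserve filtered colimits; see \cite[\S6.3.3]{HTT} and \cite[\S2]{Hoy}.

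\subsection{Windows}\label{sub:windows}

For a ring $A$, let $\Val(A)$ be the set of equivalence classes of valuations on $A$ that are bounded by $1$. We give it the topology generated by the sets $\{|a|\leq|b|\}$ for $a,b\in A$. Note that $\{a=0\}$ is \emph{open}, so this is not the topology of adic geometry; see \cite{HKn} for related topologies. As in \cite[\S2]{Hub}, $\Val(A)$ is a closed subset of $\{0,1\}^{A\times A}$, and so it is a spectral space in which the generating opens are quasi-compact.

Since $\Val(A[1/f])$ is the open subset $\{|f|=1\}$, these spaces glue to a space $\Val(X)$ for any scheme $X$.\footnote{For integral $X$, the space denoted by $\Val(X)$ in \cite{EHIK} is the subspace of valuations supported at the generic point.} On qcqs schemes, $\Val$ takes values in spectral spaces and preserves cofiltered limits.

A point $v$ has a support $x\in X$ and a valuation ring $R_v\subset\kappa(x)$ over $X$. Any valuation ring $W$ over $X$ defines a point $[W]$, together with an injective local map $R_{[W]}\to W$. We say that $W$ is \emph{over} a subset $C\subset\Val(X)$ if $[W]\in C$. Let $\Gen(v)$ be the set of generalizations of $v$. The \emph{height of $v$ in $C$} is the Krull dimension of $\Gen(v)\cap C$.

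\begin{lem}\label{lem:gen}
\begin{enumerate}
\item The generalizations of $[W]$ are the points $[(W/\p)_\q]$, for primes $\p\subset\q$ of $W$.
\item A point of finite rank $r$ has finitely many generalizations and has height $\leq r$.
\item Let $f\colon X\to S$ be a morphism and let $v\in\Val(X)$ have support $x$. The height of $v$ in its fiber over $\Val(S)$ is at most the transcendence degree of $\kappa(x)$ over $\kappa(f(x))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may take $X=\Spec A$. An inequality $|a|\leq|b|$ at $[W]$ says that $b$ divides $a$ in $W$, so it persists in $(W/\p)_\q$. Conversely, let $u$ be a generalization with support $\mathfrak r$, and put $\p=\sqrt{\mathfrak rW}$. If $a\in A$ maps into $\p$, then $|a|^n\leq|b|$ at $[W]$ for some $b\in\mathfrak r$ and $n\geq1$, so $a\in\mathfrak r$. Thus $\p$ is a prime over $\mathfrak r$. For $a\notin\mathfrak r$, an inequality $|a|\leq|b|$ at $[W/\p]$ also holds at $[W]$, hence at $u$. So $R_u$ is a localization of $R_{[W/\p]}$, and $u$ is the class of the corresponding localization of $W/\p$.

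(2) Apply (1) to $W=R_v$. A proper generalization has smaller rank.

(3) Let $w$ be the image of $v$, let $\Delta_w\subset\Delta_v$ be the value groups, and let $e(v)$ be the rational rank of $\Delta_v/\Delta_w$. It is bounded by the transcendence degree \cite[VI \S10.3]{Bou}, so we may assume it finite. Let $u\neq v$ be a generalization over $w$. By (1), $\Delta_u\subset\Delta''/\Delta'$ for convex subgroups $\Delta'\subset\Delta''\subset\Delta_v$, where $\Delta'$ and $\Delta_v/\Delta''$ are torsion-free and not both trivial. Since $u$ lies over $w$, we have $\Delta_w\subset\Delta''$ and $\Delta_w\cap\Delta'=1$. Hence $e(u)<e(v)$.
\end{proof}

\begin{lem}\label{lem:opens}
For each quasi-compact open $U\subset\Val(X)$ there is a unique subterminal sheaf, again written $U$, whose stalk at $W$ is nonempty exactly when $[W]\in U$. The internal Hom $F\mapsto F^U$ commutes with filtered colimits and with restriction. If $U=\{|a|\leq|b|\}$ and $W$ is an hvr not over $U$, then with $c=b/a\in W$ we have
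\begin{equation}\label{eq:stalk}
F^U(W)\simeq F(W/a)\times_{F((W/a)[1/c])}F(W[1/c]).
\end{equation}
\end{lem}

\begin{proof}
Uniqueness follows from (E2). For $U=\{|a|\leq|b|\}$ over an affine open $\Spec A$, put $Y=\Spec A[z]/(a-bz)$ and $Z=\Spec A/(a,b)$. The pushout of $h_Z\leftarrow h_{Y\times_XZ}\hookrightarrow h_Y$ is $0$-truncated and has the required stalks, so it is subterminal. Intersections and unions of opens correspond to products and pushouts. Hence every $U$ is built from sheaves $h_Y$ by finite colimits. Since $F^{h_Y}=F(-\times_XY)$, the second assertion follows. Finally, the restriction of $\{|a|\leq|b|\}$ to $\Spec W$ is the union of $h_{W/a}$ and $h_{W[1/c]}$.
\end{proof}

We say that $F$ is \emph{trivial on $U$} if $F^U\simeq*$, or equivalently $F\times U\simeq U$. This property is preserved by every left exact localization of $\E(X)$. The universal sheaf under $F$ that is trivial on $U$ is the join $F\star U=F\sqcup_{F\times U}U$.

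\begin{defn}
A \emph{window} in $\Val(X)$ is an intersection of quasi-compact opens and complements of quasi-compact opens. A sheaf $F$ \emph{lives on} a window $C$ if $F\simeq F^U$ for every quasi-compact open $U\supset C$, and $F$ is trivial on every quasi-compact open disjoint from $C$. Such sheaves form a full subcategory $\E(C)\subset\E(X)$.
\end{defn}

Points, the sets $\Gen(v)$, closed subsets, and preimages of windows are windows. Windows are closed in the constructible topology.

\begin{prop}\label{prop:windows}
Let $C\subset\Val(X)$ be a window.
\begin{enumerate}
\item $\E(C)$ is a left exact localization of $\E(X)$ given by a finitary topology, and its points are the hvrs over $C$. We write $L_C$ for the localization functor and put $\Gamma(C,F)=(L_CF)(X)$.
\item $L_C\colon\E(X)\to\E(X)$ commutes with filtered colimits and with restriction.
\item If $C=\bigcap_iC_i$, then $\E(C)=\bigcap_i\E(C_i)$. If the intersection is cofiltered, then $L_C=\colim_iL_{C_i}$.
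\item For $G\in\E(C)$ and $U$ a quasi-compact open, $L_{C\cap U}G=G^U$ and
\begin{equation}\label{eq:glue}
\Gamma(C,G)\simeq\Gamma(C\cap U,G)\times_{\Gamma(C\setminus U,\,G^U)}\Gamma(C\setminus U,G).
\end{equation}
\item Let $Y$ be finitely presented over $X$, with $Y(W)=*$ for every hvr $W$ over $C$. Then $G\simeq G(-\times_XY)$ for all $G\in\E(C)$.
\item If $X$ is affine and $F$ is $\infty$-connective in $\E(X)$, then so is $L_CF$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $C=\bigcap_\alpha U_\alpha\setminus\bigcup_\beta U'_\beta$, with the $U_\alpha$ closed under finite intersections and the $U'_\beta$ under finite unions. Let $\E'$ be defined like $\E(C)$, using only these opens. It consists of the sheaves for the refinement of the cdh topology in which each $U_\alpha$ covers $X$ and each $U'_\beta$ is covered by the empty family. This topology is finitary, since each $U_\alpha$ is the image of a single $h_Y$, and its points are the hvrs over $C$. By (E2), a quasi-compact open containing $C$ becomes terminal in $\E'$, and one disjoint from $C$ becomes initial. Thus $\E'=\E(C)$ for every presentation. This gives (1) and the first half of (3). In (5), $h_Y$ becomes terminal in $\E(C)$ for the same reason.

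By Lemma \ref{lem:opens}, the defining conditions are stable under filtered colimits. This gives the rest of (3) and the formula
\[
L_CF=\colim_{\alpha,\beta}\,(F\star U'_\beta)^{U_\alpha},
\]
from which (2) follows. So does (6): sheaves with contractible stalks are stable under finite limits, filtered colimits, and joins, and under $(-)^U$ by \eqref{eq:stalk} and (E3). Finally, (4) is the recollement of $\E(C)$ along the subterminal object $L_CU$ \cite[\S A.8]{HA}.
\end{proof}

We say that $C$ satisfies \HH{n} if $\E(C)$ does.

\begin{lem}\label{lem:point}
For $v\in\Val(X)$, we have $\Gamma(\{v\},F)\simeq F(R_v^h)$.
\end{lem}

\begin{proof}
Choose an affine open $\Spec A$ with $v\in\Val(A)$. By Proposition \ref{prop:windows}(1,5), it suffices to write $R_v^h$ as a filtered colimit of finitely presented $A$-algebras that have exactly one map to each hvr $W$ over $v$.

The ring $R_v$ is a filtered colimit of finitely presented algebras $B$ generated by elements $z_i$ that satisfy relations $b_iz_i=a_i$, with $a_i,b_i\in A$ and $|b_i|_v\neq0$. Such a $B$ has exactly one map to $W$, namely the one through $R_v$. Next, $R_v^h$ is a filtered colimit of \'etale $R_v$-algebras whose closed fiber is a single rational point. Each of these has exactly one $R_v$-algebra map to $W$, since $W$ is henselian and $R_v\to W$ is local. Descending them to the algebras $B$ gives the desired system.
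\end{proof}

\subsection{Heights and homotopy dimension}\label{sub:height}

By \eqref{eq:stalk}, the functor $(-)^U$ can lower connectivity. We single out some opens for which it does not.

\begin{defn}
A \emph{cut} of a window $C$ is an open of one of the following forms, where $\Omega\subset X$ is a quasi-compact open subscheme and $a,b\in\sO(\Omega)$:
\begin{enumerate}
\item[(i)] $\Val(\Omega)$;
\item[(ii)] $\{a=0\}$, where $C\subset\Val(\Omega)$;
\item[(iii)] $\{|a|\leq|b|\}$, where $C\subset\Val(\Omega)$ and $a$ vanishes nowhere on $C$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:cut}
\begin{enumerate}
\item A window $C$ with at least two points has a cut $U$ with $\varnothing\neq C\cap U\neq C$.
\item Let $U$ be a cut of $C$ and $W$ an hvr over $C\setminus U$. There is a $W$-algebra $W_U$ such that $G^U(W)\simeq G(W_U)$ for all $G\in\E(C)$. Either $W_U$ is an hvr over $C\cap U$ and $\Gen[W]\cap C\cap U=\Gen[W_U]\cap C$, or $G(W_U)\simeq*$ and $\Gen[W]\cap C\cap U=\varnothing$.
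\end{enumerate}
In particular, if $G$ is $n$-connective in $\E(C)$, then $L_{C\setminus U}(G^U)$ is $n$-connective in $\E(C\setminus U)$.
\end{lem}

\begin{proof}
(1) If $C$ does not lie over a single affine open, use (i). If it does and two of its points have different supports, use (ii). Otherwise two of its points disagree on some inequality $|a|\leq|b|$. Then $a$ is not in the common support, so we can use (iii).

(2) In the three cases, let $W_U$ be $\sO(\Spec W\times_X\Omega)$, $(W/a)_{\mathrm{red}}$, and $W[1/c]$ with $c=b/a$. The equivalence is clear in the first two cases. In the third it follows from \eqref{eq:stalk}, because $G$ is trivial on $\{a=0\}$. The ring $W_U$ is zero or an hvr over $U$. By Lemma \ref{lem:gen}(1), a generalization of $[W]$ in $C\cap U$ can exist only if $W_U\neq0$, and it then generalizes $[W_U]$. The point $[W_U]$ lies in every open containing $C$. So if it is not in $C$, it lies in a quasi-compact open disjoint from $C$, and the second alternative holds.
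\end{proof}

\begin{thm}\label{thm:height}
Let $C\subset\Val(X)$ be a window. If every point has height $\leq n$ in $C$, with $n$ finite, then $C$ satisfies \HH{n}. If every point has finite height in $C$, then $C$ satisfies \HH{\infty}.
\end{thm}

\begin{proof}
Let $0\leq m\leq\infty$, and let $G\in\E(C)$ be $m$-connective with no global section. We construct a window $C'\subset C$, each point of which has a proper generalization in $C$, and an $(m-1)$-connective $G'\in\E(C')$ with no global section.

By Proposition \ref{prop:windows}(3) and Zorn's lemma, we may assume that $G$ has a section on every smaller window. The set $C$ is not empty, and it is not a point by Lemma \ref{lem:point}. Choose a cut $U$ as in Lemma \ref{lem:cut}(1), and sections of $G$ on $C\cap U$ and on $C\setminus U$. Let $G'$ be the sheaf of paths between their images in $L_{C\setminus U}(G^U)$. It is $(m-1)$-connective by Lemma \ref{lem:cut}, and it has no global section by \eqref{eq:glue}. Like $G^U$, it is trivial on every quasi-compact open disjoint from $C\cap U$. So it lives on
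\[
C'=\overline{C\cap U}\cap(C\setminus U).
\]
Every point of $C'$ is a specialization of a point of $C\cap U$ \cite[Tag 0903]{Stacks}, as required.

If \HH{n} fails, iteration gives nonempty windows $C=C_0\supset C_1\supset\dots\supset C_{n+1}$, and the points of $C_i$ have height $\geq i$ in $C$. If \HH{\infty} fails, the sequence is infinite. Its intersection is nonempty by compactness and consists of points of infinite height.
\end{proof}

For $C=\Val(X)$, the first assertion gives another proof of the cdh case of \cite[Theorem 2.4.15]{EHIK}.

\begin{cor}\label{cor:ft}
If $X$ is of finite type over $\Z$, then $\E(C)$ is hypercomplete for every window $C$.
\end{cor}

\begin{proof}
The slice of $\E(C)$ over $L_Ch_Y$ is $\E(C_Y)$, where $C_Y\subset\Val(Y)$ is the preimage of $C$. Valuations on $Y$ have rank $\leq\dim Y$. So $\E(C)$ is locally of finite homotopy dimension.
\end{proof}

\subsection{The relative bound}\label{sub:relative}

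Let $\sU$ be a set of cuts of a window $C$ whose traces on $C$ are totally ordered by inclusion. Call two points of $C$ equivalent if they belong to the same members of $\sU$. The equivalence classes are windows, which we call \emph{layers}.

\begin{lem}\label{lem:chain}
Suppose that $L_{C\setminus U}(G^U)$ lives on $U'$ whenever $G\in\E(C)$ and $U,U'\in\sU$ satisfy $C\cap U\subsetneq C\cap U'$. If every layer satisfies \HH{n}, then $C$ satisfies \HH{n+1}.
\end{lem}

\begin{proof}
We may add $\varnothing$ and $\Val(X)$ to $\sU$. Let $G\in\E(C)$ be $(n+1)$-connective. Each layer is the cofiltered intersection of the sets $C\cap U'\setminus U$ containing it, so $G$ has a section on one of these sets. By compactness of the constructible topology, finitely many such sets cover $C$. We thus find $U_0,\dots,U_m\in\sU$, with traces increasing strictly from $\varnothing$ to $C$, such that $G$ has a section on each $P_i=C\cap U_i\setminus U_{i-1}$.

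By \eqref{eq:glue}, these sections can be glued one after the other provided that each space $\Gamma(P_i,G^U)$, with $U=U_{i-1}$, is connected. Let $Q\subset P_i$ be the intersection of the sets $C\cap U'\setminus U$, taken over all $U'\in\sU$ with $C\cap U\subsetneq C\cap U'$. It is empty or a layer. By assumption $H=L_{C\setminus U}(G^U)$ lives on $Q$, so $\Gamma(P_i,G^U)=\Gamma(Q,H)$. This space is connected, because $H$ is $(n+1)$-connective by Lemma \ref{lem:cut}.
\end{proof}

\begin{lem}\label{lem:intermediate}
Let $C$ be a window and $a,b,a',b'\in\sO(X)$. Assume one of the following:
\begin{enumerate}
\item $U=\{a=0\}$ and $U'=\{a'=0\}$, and on $C$ we have $|a'|\leq|a|^m$ for all $m\geq1$;
\item $U=\{|a|\leq|b|\}$ and $U'=\{|a'|\leq|b'|\}$, and on $C$ we have $aa'\neq0$ and $|b/a|\leq|b'/a'|^m\leq1$ for all $m\geq1$.
\end{enumerate}
Then $L_{C\setminus U}(G^U)$ lives on $U'$ for every $G\in\E(C)$.
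\end{lem}

\begin{proof}
Let $\Theta\supset C$ be the window defined by the stated conditions. We first treat $C=\Theta$. Write $G=L_\Theta F$ and $H=L_{\Theta\setminus U}(G^U)$. The formation of $H\to H^{U'}$ commutes with restriction and with filtered colimits in $F$. By \eqref{eq:approx}, we may therefore assume $X$ of finite type over $\Z$. By Corollary \ref{cor:ft} and Lemma \ref{lem:cut}, it then suffices to show that $H(W)\to H(W_{U'})$ is an equivalence for each hvr $W$ over $\Theta\setminus(U\cup U')$.

Consider case (1). The sheaf $H$ is trivial on $\{|a|=1\}$, since this open is disjoint from $U$. So we may assume $0<|a|<1$ in $W$. Then $|a'|\leq|a|^{m+1}<|a|^m$ for all $m$, so $a$ is nonzero in $W_{U'}=(W/a')_{\mathrm{red}}$. Thus $W_{U'}$ is an hvr over $\Theta\setminus U$, and both sides are $G(W/a)$.

In case (2), put $c=b/a$ and $c'=b'/a'$ in $W$. The sheaf $H$ is trivial on $\{b=0\}$, which is disjoint from $\Theta\cap U$. So we may assume $c\neq0$, and then $0<|c'|<1$. As before, $|c|<|c'|^m$ for all $m$, so $c$ is not a unit in $W_{U'}=W[1/c']$. Thus $W_{U'}$ is an hvr over $\Theta\setminus U$, and both sides are $G(W[1/c])$.

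In general, write $C=D\cap O$, with $D$ closed and $O$ an intersection of quasi-compact opens. For $G\in\E(C)$, the sheaf $H=L_{\Theta\setminus U}(G^U)$ lives on $U'$ by the above. It lives on $D$, since localizations preserve triviality on an open. Hence $L_OH=\colim_{O'\supset O}H^{O'}$ lives on $C\cap U'\setminus U$, and it must then be $L_{C\setminus U}(G^U)$.
\end{proof}

For a window $C$, the assignment $C\cap U\mapsto L_CU$ preserves finite intersections and unions. It therefore defines a geometric morphism
\[
\pi\colon\E(C)\to\Shv(C),\qquad(\pi_*G)(C\cap U)=\Gamma(C\cap U,G),\qquad(\pi^*K)(W)=K_{[W]}.
\]

\begin{prop}\label{prop:relative}
Let $X\to S$ be a morphism of qcqs schemes and $C\subset\Val(X)$ a window. Suppose that $\Shv(\Val(S))$ satisfies \HH{m} and that the fibers of $f\colon C\to\Val(S)$ satisfy \HH{n}. Then $C$ satisfies \HH{m+n+2}.
\end{prop}

\begin{proof}
For $G\in\E(C)$, the stalk of $f_*\pi_*G$ at $v$ is $\Gamma(f^{-1}\Gen(v),G)$. So it suffices to prove \HH{n+2} when $f(C)\subset\Gen(v)$, and we may then assume $S=\Spec A$. Every inequality $|a|\leq|b|$ that holds at $v$ now holds on $C$. We apply Lemma \ref{lem:chain} twice.

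First take the cuts $\{a=0\}$ for $a\in A$. If $|a|_v^k\leq|a'|_v$ for some $k\geq1$, then $\{a'=0\}\subset\{a=0\}$ on $C$. So the traces are totally ordered, and a strict inclusion $\{a=0\}\subsetneq\{a'=0\}$ of traces forces $|a'|_v\leq|a|_v^k$ for all $k$. Lemma \ref{lem:intermediate}(1) thus verifies the hypothesis of Lemma \ref{lem:chain}. It remains to prove \HH{n+1} for a layer, so we assume that all points of $f(C)$ have the same support $\p$.

Now take the cuts $\{|a|\leq|b|\}$, for $a\notin\p$ and $|b|_v\leq|a|_v$. On $C$, such a cut is the locus $|b/a|=1$. In the same way, the traces are totally ordered, and a strict inclusion forces the hypothesis of Lemma \ref{lem:intermediate}(2). Every other inequality between elements of $A$ holds on all of $C$. So the layers are the nonempty fibers of $f$, and Lemma \ref{lem:chain} concludes the proof.
\end{proof}

\begin{thm}\label{thm:dplus2}
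Let $V$ be a valuation ring or a product of valuation rings. Let $X$ be a qcqs $V$-scheme whose residue field extensions have transcendence degree $\leq d$. Then $\E(X)$ has homotopy dimension $\leq d+2$.
\end{thm}

\begin{proof}
If $V$ is a valuation ring, then $\Val(V)=\Gen[V]$, so $\Shv(\Val(V))$ satisfies \HH{0}. The fibers of $\Val(X)\to\Val(V)$ satisfy \HH{d} by Lemma \ref{lem:gen}(3) and Theorem \ref{thm:height}. Now apply Proposition \ref{prop:relative}.

If $V$ is a product, the connected components of $\Spec V$ are spectra of ultraproducts, which are valuation rings. A section over the preimage of a component extends over the preimage of a clopen neighborhood. Finitely many such neighborhoods cover, and they can be made disjoint.
\end{proof}

\subsection{Valuatively hypercomplete schemes}\label{sub:hyper}

\begin{prop}\label{prop:ff}
The functor $\pi^*\colon\Shv(\Val(X))\to\E(X)$ is fully faithful.
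\end{prop}

\begin{proof}
We must show that $K(U)\to\Gamma(U,\pi^*K)$ is an equivalence for every quasi-compact open $U$. Both sides preserve filtered colimits in $K$ and are continuous with respect to $X=\lim_iX_i$. By \S\ref{sub:finitary}, we may assume $X$ of finite type over $\Z$. Then $\Val(X)$ has finite Krull dimension, so $\Shv(\Val(X))$ is hypercomplete \cite[Theorem 3.12]{CM}, and we can check on stalks. The sets $\Gen(v)$ are finite. It therefore suffices to prove $K(C)\simeq\Gamma(C,\pi^*K)$ for every finite window $C$ and every $K\in\Shv(C)$.

We induct on the size of $C$. A point is covered by Lemma \ref{lem:point}. If $C$ is larger, choose a cut $U$ as in Lemma \ref{lem:cut}(1) and let $j\colon C\cap U\to C$ be the inclusion. The stalk of $j_*j^*K$ at $[W]$ is the space of sections of $K$ on $\Gen[W]\cap C\cap U$. By Lemma \ref{lem:cut}(2), the map $\pi^*j_*j^*K\to(\pi^*K)^U$ is an equivalence on stalks. By Corollary \ref{cor:ft}, it is an equivalence. Comparing \eqref{eq:glue} with the corresponding formula in $\Shv(C)$ reduces the claim to $C\cap U$ and $C\setminus U$.
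\end{proof}

\begin{thm}\label{thm:hyper}
For any scheme $X$, the following are equivalent:
\begin{enumerate}
\item $\Shv(\Val(X))$ is hypercomplete;
\item $\E(X)$ is hypercomplete.
\end{enumerate}
If $X$ is qcqs, they are also equivalent to each of the following:
\begin{enumerate}
\item[(3)] $\E(X)$ satisfies \HH{\infty};
\item[(4)] $\Shv(\Val(X))$ satisfies \HH{\infty}.
\end{enumerate}
\end{thm}

\begin{proof}
Hypercompleteness is a local property \cite[Remark 6.5.2.22]{HTT}, so let $X$ be qcqs. The implications $(1)\Rightarrow(4)$ and $(2)\Rightarrow(3)$ are clear. Proposition \ref{prop:ff} gives $(2)\Rightarrow(1)$ and $(3)\Rightarrow(4)$.

Assume (4) and let $Y$ be finitely presented over $X$. By Lemma \ref{lem:gen}(3), Theorem \ref{thm:height}, and Proposition \ref{prop:relative}, $\E(Y)$ satisfies \HH{\infty}. If $F\to G$ is $\infty$-connective, the fibers of $F(Y)\to G(Y)$ are global sections of $\infty$-connective objects of $\E(Y)$, hence contractible. This proves (2).
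\end{proof}

These are the valuatively hypercomplete schemes of the introduction.

\begin{cor}\label{cor:class}
A scheme $X$ is valuatively hypercomplete in each of the following cases:
\begin{enumerate}
\item every point of $\Val(X)$ has finite rank, for instance $X$ is locally noetherian;
\item $X$ is the spectrum of a product of valuation rings;
\item there is a morphism from $X$ to a valuatively hypercomplete scheme whose residue field extensions have finite, possibly unbounded, transcendence degree.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume all schemes affine and check Theorem \ref{thm:hyper}(3). Case (1) follows from Theorem \ref{thm:height}; a valuation centered on a noetherian local ring has finite rank by \cite[Proposition 2.3.2]{EHIK}. Case (2) follows from Theorem \ref{thm:dplus2}. Case (3) follows from Lemma \ref{lem:gen}(3), Theorem \ref{thm:height}, and Proposition \ref{prop:relative}.
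\end{proof}

\section{Excision and descent}

We reduce Milnor excision to one universal square in \S\ref{sub:elementary} and prove Theorem A in \S\ref{sub:excision}. Berkovich spectra enter in \S\ref{sub:berkovich}, Theorem B is proved in \S\ref{sub:descent}, and \S\ref{sub:examples} contains the examples. Excision and descent for a sheaf with values in a compactly generated $\sC$ can be tested after applying $\mathrm{Maps}(c,-)$ for compact $c$. So it suffices to prove the theorems for sheaves of spaces.

\subsection{Elementary squares}\label{sub:elementary}

Let $Y$ be a scheme and let $s,t\in\sO(Y)$, with $t$ divisible by every power of $s$. We call
\[
\begin{tikzcd}
(Y/t){[1/s]} \ar{r} \ar{d} & Y{[1/s]} \ar{d}\\
Y/t \ar{r} & Y
\end{tikzcd}
\]
an \emph{elementary square}. The universal example, up to nilpotents, is
\[
T=\Spec\Z[s,t,t/s,t/s^2,\dots]=\lim_nT_n,\qquad T_n=\Spec\Z[s,t/s^n].
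\]
A sheaf $F$ on $S$ gives a map of sheaves on $S\times T$:
\[
\varphi_F\colon F\to F(-[1/s])\times_{F((-/t)[1/s])}F(-/t).
\]

\begin{prop}\label{prop:elementary}
For any scheme $S$ and any $F\in\E(S)$, the following are equivalent:
\begin{enumerate}
\item $F$ satisfies Milnor excision;
\item $F$ sends elementary squares to cartesian squares;
\item $\varphi_F$ is an equivalence.
\end{enumerate}
If $F$ satisfies henselian v-excision, then $\varphi_F$ is $\infty$-connective.
\end{prop}

\begin{proof}
Clearly $(2)\Rightarrow(3)$. To deduce (2) from (1) or (3), we may assume $Y=\Spec A$ with $A$ reduced. Write $t=s^nt_n$ and put $u_n=st_{n+1}$, so that $u_0=t$. The element $su_{n+1}-u_n$ is divisible by $s$ and killed by $s^n$, hence zero. So the $u_n$ define a map $Y\to T$, which gives $(3)\Rightarrow(2)$. The ideal $I=(u_0,u_1,\dots)$ has the same radical as $(t)$, since $u_n^2=tu_{2n}$. It satisfies $I=sI$, and it has no $s$-torsion because $A$ is reduced. Thus $A\to A[1/s]$ and $I$ form a Milnor square, which gives $(1)\Rightarrow(2)$.

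Assume (2), and let $A\to B$ and $I$ form a Milnor square. Every $A$-subalgebra of $B$ contains $I$ as an ideal. By filtered colimits and pasting, we may assume that $A\to B$ is surjective or that $A\subset B=A[b]$. In the first case the square is an abstract blowup square.

In the second case, let $A'\subset B[1/b]$ be the $A$-subalgebra generated by $s=1/b$. Then $A'[1/s]=B[1/b]$, so $\Spec B$ and $\Spec A'$ glue to a closed subscheme $\bar Y\subset\mathbf P^1_A$. Away from $V(I)$ we have $A=B$, and $\bar Y$ is the graph of $b$. Hence $\bar Y\to\Spec A$ is an abstract blowup with center $V(I)$. By excision for it and by Zariski descent on $\bar Y$, it remains to show that
\[
F(A')\simeq F(A'[1/s])\times_{F((A'/J)[1/s])}F(A'/J)
\]
for $J=IA'$. Every $x\in I$ equals $s^n\cdot b^nx$ with $b^nx\in I$, so $J\subset\bigcap_ns^nA'$. By (2) and pasting, the formula holds for each finitely generated ideal contained in $J$. It follows for $J$ by passing to the colimit.

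Finally, assume henselian v-excision and let $W$ be an hvr over $S\times T$. If $s$ is zero or a unit in $W$, then $\varphi_F(W)$ is trivially an equivalence. Otherwise $\p=\bigcap_ns^nW$ is a prime with $W_\p=W[1/s]$, and it contains the prime $\q=\sqrt{tW}$. Excision for $(W,\p)$ and $(W/\q,\p/\q)$ shows, by cancellation of cartesian squares, that $\varphi_F(W)$ is an equivalence.
\end{proof}

We call such sheaves \emph{excisive}. Unlike Milnor squares, elementary squares are stable under base change. So excisive sheaves are stable under qcqs direct images and the functors $F\mapsto F(-\times_XY)$, as well as under restriction, finite limits, and filtered colimits. In particular, they are stable under $F\mapsto F^U$.

\begin{lem}\label{lem:overconv}
Let $H$ be an excisive sheaf on a qcqs scheme $X$ that lives on a window $C$. Let $s,t\in\sO(X)$ be such that, on $C$, we have $s\neq0$ and $|t|\leq|s|^n$ for all $n$. Then, for every $X$-scheme $Y$,
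\[
H(Y)\simeq H(Y[1/s])\times_{H((Y/t)[1/s])}H(Y/t).
\]
\end{lem}

\begin{proof}
Proposition \ref{prop:windows}(5) applies to $X\times_{\A^2}T_n$. In the colimit we get $H\simeq H(-\times_{\A^2}T)$, and over $T$ the square is elementary.
\end{proof}

\subsection{The criterion for Milnor excision}\label{sub:excision}

For a prime $\p\subset A$, let $C_\p\subset\Val(A)$ be the window of valuations with support $\p$.

\begin{lem}\label{lem:modif}
\begin{enumerate}
\item A sheaf $F$ on $\Spec A$ has a section on $C_\p$ if and only if $F(Y)\neq\varnothing$ for some modification $Y$ of $\Spec A/\p$.
\item Let $A'\to P$ be a surjection of domains. Suppose that some valuation ring $R\supset A'$ of $\Frac A'$ has residue field $\Frac P$, as an $A'$-algebra. Let $F$ be a sheaf on $\Spec P$. If $F(-\otimes_{A'}P)$ has a section on $C_0\subset\Val(A')$, then $F(Y)\neq\varnothing$ for some modification $Y$ of $\Spec P$.
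\end{enumerate}
\end{lem}

\begin{proof}
(1) For the ``only if'' part we may restrict to $A/\p$ and assume $\p=0$. Then $L_{C_0}F=\colim_{a\neq0}F\star\{a=0\}$. By (E4), $\cl(F)\simeq\cl(L_{C_0}F)$, so $\cl(F)$ has a global section, which comes from a modification.

Conversely, $Y$ is a cofiltered limit of finitely presented proper $A$-schemes $Y_i$ along closed immersions \cite[Tag 09ZR]{Stacks}. For large $i$, the space $F(Y_i)$ is nonempty and the fiber of $Y_i$ over $\p$ is $\Spec\kappa(\p)$. By the valuative criterion, Proposition \ref{prop:windows}(5) applies to $Y_i$ and $C_\p$.

(2) By (1), $F(Y'\otimes_{A'}P)\neq\varnothing$ for some modification $Y'$ of $\Spec A'$. Lift $\Spec R$ to $Y'$. Its closed point gives a rational point of the generic fiber of the proper $P$-scheme $Y'\otimes_{A'}P$. Let $Y$ be the closure of this point.
\end{proof}

\begin{thm}\label{thm:excision}
A scheme $S$ is valuatively hypercomplete if and only if every $F\in\E(S)$ satisfying henselian v-excision is excisive.
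\end{thm}

\begin{proof}
If $S$ is valuatively hypercomplete, so is $S\times T$ by Corollary \ref{cor:class}(3), and Proposition \ref{prop:elementary} applies. For the converse, let $X=\Spec A$ be an affine open of $S$. We verify Theorem \ref{thm:hyper}(3) in four steps.

\emph{Step 1. If $Y$ is locally of finite presentation over $S$, then every $\infty$-connective sheaf on $Y$ is excisive.} Such a sheaf $F$ corresponds to an $\infty$-connective map $\tilde F\to h_Y$ in $\E(S)$. The source and target are both given on hvrs by $W\mapsto Y(W)$. They satisfy henselian v-excision, since Milnor squares are pushouts of schemes, and so they are excisive. For a $Y$-scheme $Y'$, the space $F(Y')$ is the fiber of $\tilde F(Y')\to h_Y(Y')$ over the structure map. Hence $F$ is excisive.

\emph{Step 2. Every $\infty$-connective $F\in\E(X)$ has a section on each $C_\p$.} On $\Spec A[s,t]$, consider the sheaves $G=F(-/s)$ and $H=G\star\{t=0\}$. The sheaf $H$ is $\infty$-connective, hence excisive, and it is trivial on $\{t=0\}$ and on $\{|s|=1\}$. Let $\Spec A'=\Spec(A/\p)\times T$. By Proposition \ref{prop:elementary}, $H_{A'}\simeq*$. Since $t$ vanishes nowhere on $C_0\subset\Val(A')$, we get
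\[
\Gamma(C_0,G_{A'})\simeq\Gamma(C_0,H_{A'})\simeq*.
\]
Apply Lemma \ref{lem:modif}(2) to $A'\to A'/s=A/\p$. For $R$, take the ring of the monomial valuation on $\kappa(\p)(s,t)$ that is trivial on $\kappa(\p)$ and has $|t|<|s|^n<1$ for all $n\geq1$. Lemma \ref{lem:modif}(1) then gives the claim.

\emph{Step 3. Let $F\in\E(X)$ be $\infty$-connective with no section on a window $C$. Then there are $t\in A$ and an $\infty$-connective $H\in\E(X)$ such that $H(X)$ has at least two components, and $H$ is trivial on $\{t=0\}$ and on every quasi-compact open disjoint from $C\cap\{t=0\}$.} We may shrink $C$ until $F$ has a section on every smaller window. By Step 2, $C$ is not contained in any $C_\p$. So some $U=\{t=0\}$ satisfies $\varnothing\neq C\cap U\neq C$. Put $H=L_{C\setminus U}L_{C\cap U}F$. It is $\infty$-connective by Proposition \ref{prop:windows}(6), and it is trivial on the stated opens. By \eqref{eq:glue}, sections of $F$ on $C\cap U$ and on $C\setminus U$ land in different components of $H(X)$.

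\emph{Step 4.} Suppose that some $\infty$-connective sheaf on $X$ has no global section. Step 3 with $C=\Val(X)$ gives an element, which we name $s$, and an $\infty$-connective sheaf $H$ living on $D=\{0<|s|<1\}$. The sheaf of paths between two components of $H(X)$ is $\infty$-connective and has no section on $D$.

Applying Step 3 to this sheaf and $D$, we get $t\in A$ and an $\infty$-connective sheaf $H'\not\simeq*$. It is trivial on $\{t=0\}$ and on $\{|s|=1\}$. It is also trivial on each $\{|s|^n\leq|t|\}$, since this open meets $\{t=0\}$ only where $s=0$. So $H'$ lives on a window to which Lemma \ref{lem:overconv} applies, and it is excisive by Step 1. That lemma gives $H'\simeq*$, a contradiction.
\end{proof}

\subsection{Berkovich spectra}\label{sub:berkovich}

For $s\in A$, let $\M_s(A)\subset\M(A)$ be the closed subspace where $|s|=\frac12$. Its points correspond bijectively to the points of rank $1$ in the window $D_s=\{0<|s|<1\}$. In particular, by Lemma \ref{lem:gen}(1), $\M_s(W)$ has at most one point when $W$ is a valuation ring. Writing $\dim$ for covering dimension, we put
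\[
\delta(A)=\sup_{s\in A}\dim\M_s(A).
\]

\begin{lem}\label{lem:delta}
$\delta(A)\leq\dim\M(A)\leq\delta(A)+1$.
\end{lem}

\begin{proof}
The first inequality is clear. The $\{0,1\}$-valued seminorms form a closed profinite subspace $\M^0$. Its complement is the union of the open sets $\{0<|s|<1\}$, which rescaling identifies with $\M_s(A)\times\mathbf R$. By the product and sum theorems, every compact subset disjoint from $\M^0$ has dimension $\leq\delta(A)+1$. By Dowker's lemma, so does $\M(A)$ \cite[\S\S3.1, 3.2]{Eng}.
\end{proof}

The following topological facts are standard, and we include proofs for convenience.

\begin{lem}\label{lem:top}
Let $B$ be a compact Hausdorff space.
\begin{enumerate}
\item For $0\leq n<\infty$, we have $\dim B\leq n$ if and only if $\Shv(B)$ satisfies \HH{n}.
\item Let $c\geq2$. If $\Shv(B)$ satisfies \HH{\infty} and $H^m(B,M)=0$ for all $m>c$ and all abelian sheaves $M$, then $\dim B\leq c$.
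\end{enumerate}
\end{lem}

\begin{proof}
(1) One direction is \cite[Theorem 7.2.3.6]{HTT}. For the other, it suffices to extend any map $g\colon K\to S^n$ along a closed inclusion $i\colon K\subset B$ \cite[\S3.2]{Eng}. Regard $S^n$ as a constant sheaf. The fiber of $S^n\to i_*S^n$ over $g$ is $n$-connective, so it has a section. By \cite[Theorem 7.1.0.1]{HTT}, $g$ extends up to homotopy, and so it extends.

(2) Let $P$ be $c$-connective and put $\hat P=\lim_m\tau_{\leq m}P$. For $m\geq c$, the obstruction to lifting a section of $\tau_{\leq m-1}P$ to $\tau_{\leq m}P$ lies in an $H^{m+1}$. Hence $\hat P$ has a global section. The $\sigma$-compact opens $O\subset B$ form a basis and have cohomological dimension $\leq c+1$, by the Milnor sequence. So $\hat P(O)\to(\tau_{\leq m}P)(O)$ is $(m-c)$-connective for $m\geq c$. It follows that $P\to\hat P$ is an equivalence on stalks. By \HH{\infty}, the section lifts to $P$, and we conclude by (1).
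\end{proof}

The next two lemmas pass between excisive sheaves and sheaves on $\M_s(A)$.

\begin{lem}\label{lem:FG}
For $G\in\Shv(\M_s(A))$, there is an excisive sheaf $F_G$ on $\Spec A$ with $F_G(A')=\Gamma(\M_s(A'),G)$ for every $A$-algebra $A'$. Each of its stalks is contractible or a stalk of $G$.
\end{lem}

\begin{proof}
For a qcqs $A$-scheme $Y$, let $\M_s(Y)$ be the set of points of rank $1$ in $D_s\subset\Val(Y)$. It is glued from finitely many spaces $\M_s(A')$ along closed subspaces, so it is compact Hausdorff. This construction preserves cofiltered limits, so $F_G(Y)=\Gamma(\M_s(Y),G)$ is finitary.

Consider a Nisnevich, abstract blowup, or elementary square with legs $Y_0\to Y\leftarrow Y'$. Here $Y_0$ is the open subscheme in the first case and the closed subscheme in the others. Then $\M_s(Y_0)\subset\M_s(Y)$ is closed, and its preimage in $\M_s(Y')$ is $\M_s(Y_0\times_YY')$. An hvr over a point of $\M_s(Y)\setminus\M_s(Y_0)$ lifts uniquely to $Y'$. In the three cases this holds by Hensel's lemma, by the valuative criterion, and because in rank $1$ a nonzero element is infinitely divisible only by units. So $\M_s(Y')\to\M_s(Y)$ is a homeomorphism away from $\M_s(Y_0)$.

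Now push forward to $\M_s(Y)$ the pullbacks of $G$ to the four spaces. The resulting square is cartesian away from $\M_s(Y_0)$, and it is cartesian on $\M_s(Y_0)$ by proper base change \cite[Corollary 7.3.1.18]{HTT}. Hence it is cartesian, and $F_G$ is an excisive sheaf. The last assertion holds because $\M_s(W)$ has at most one point.
\end{proof}

\begin{cor}\label{cor:delta}
If $\E(\Spec A)$ has homotopy dimension $\leq n<\infty$, then $\delta(A)\leq n$.
\end{cor}

\begin{proof}
If $G$ is $n$-connective, so is $F_G$. Now apply Lemma \ref{lem:top}(1).
\end{proof}

\begin{lem}\label{lem:key}
Let $G$ be an excisive sheaf on $\Spec A$ that lives on $D_s$. There is a sheaf on $\M_s(A)$ whose global sections are $G(A)$ and whose stalk at $x$ is $G(R_x^h)$.
\end{lem}

\begin{proof}
Each $v\in D_s$ has a unique generalization $\rho(v)$ of rank $1$ in $D_s$. As a point of $\M_s(A)$, it is given by
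\[
|a|_{\rho(v)}=\inf\{2^{-p/q}:p\geq0,\ q\geq1,\ |a|_v^q\leq|s|_v^p\}.
\]
The map $\rho\colon D_s\to\M_s(A)$ is continuous. More precisely, the preimages of the neighborhoods of $x$ generate the same filter on $D_s$ as the sets
\[
\{|a|^q\leq|s|^p\}\ \text{ with }2^{-p/q}>|a|_x,\qquad\{|s|^p\leq|a|^q\}\ \text{ with }2^{-p/q}<|a|_x.
\]
So $C=\rho^{-1}(x)$ is a window, and the stalk of $\rho_*\pi_*G$ at $x$ is $\Gamma(C,G)$. The sheaf $H=L_CG$ is a filtered colimit of sheaves $G^U$, hence excisive.

By Lemma \ref{lem:point}, it remains to see that $H$ lives on $\{x\}=C\cap\Gen(x)$. So we must show that $H\simeq H^U$ for every $U=\{|a|\leq|b|\}$ containing $x$.

If $|a|_x=0$, then $|a|\leq|s|^n$ on $C$ for all $n$. Since $H$ is trivial on $\{|s|=1\}$, Lemma \ref{lem:overconv} shows that $H$ lives on $\{a=0\}\subset U$.

If $|a|_x\neq0$, we check the claim on the cdh cover by $A[c]/(a-bc)$ and $A[c]/(b-ac)$. On the first, $U$ becomes terminal. For the second, note that $|sa^n|<|b^n|$ at $x$, hence at every specialization of $x$. So on the preimage of $C$ we have $0<|s|<|c|^n$ for all $n$. Apply Lemma \ref{lem:overconv} to the pair $(c,s)$. Since $H$ is trivial on $\{s=0\}$, its restriction lives on $\{|c|=1\}$, which is contained in the preimage of $U$.
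\end{proof}

\subsection{The criterion for cdarc descent}\label{sub:descent}

For $s_1,\dots,s_r\in A$, we call
\[
A^\flat=\bigotimes_{i=1}^r\bigl(A/s_i\times A[1/s_i]\bigr)
\]
a \emph{stratification} of $A$, the tensor product being over $A$. The map $\Spec A^\flat\to\Spec A$ is a monomorphism through which all field-valued points factor. A sheaf with a section over each residue field has a section over some stratification. Indeed, each of these sections spreads out to a ring $(A/I)[1/f]$ with $I$ finitely generated, and finitely many such loci cover $\Spec A$.

\begin{prop}\label{prop:connective}
Let $\delta(A)\leq\delta$ with $0\leq\delta<\infty$. Let $P$ be an excisive sheaf on $\Spec A$ such that $P(W)$ is $(\delta+1)$-connective for every hvr $W$ of rank $\leq1$. Then $P(A)\neq\varnothing$.
\end{prop}

\begin{proof}
The sheaf $P$ has a section over some stratification. The hypotheses pass to $A/s$ and $A[1/s]$, whose Berkovich spectra are closed in $\M(A)$. By induction on $r$, we may therefore assume that $P$ has a section over $A/s\times A[1/s]$. Let $G$ be the fiber over this section of
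\[
P\to P(-/s)\times P(-[1/s]).
\]
It is excisive, it lives on $D_s$, and $G(W)$ is $\delta$-connective for $W$ of rank $1$. By Lemmas \ref{lem:key} and \ref{lem:top}(1), $G(A)\neq\varnothing$.
\end{proof}

A map of sheaves is \emph{null in rank $\leq1$} if, for every hvr $W$ of rank $\leq1$, its restriction to $\E(\Spec W)$ factors through the terminal sheaf.

\begin{prop}\label{prop:null}
Let $\delta(A)\leq\delta$ with $0\leq\delta<\infty$. Let
\[
P_{-2}\to P_{-1}\to P_0\to\dots\to P_{\delta+1}
\]
be maps of excisive sheaves on $\Spec A$ that are null in rank $\leq1$. Then $P_{\delta+1}(A)\neq\varnothing$.
\end{prop}

\begin{proof}
The sheaf $P_{-1}$ has a section over every field, hence over a stratification $A^\flat$. For $i\geq-1$, replace $P_i$ by the fiber of $P_i\to P_i(-\otimes_AA^\flat)$ over the image of this section. The new sheaves are excisive, the maps are still null in rank $\leq1$, and each $P_i$ is now terminal on $A^\flat$-schemes.

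Put $Q_0=P_0$. For $i\geq1$, factor $Q_{i-1}\to P_{i-1}\to P_i$ as an $(i-1)$-connective map $Q_{i-1}\to Q_i$ followed by an $(i-2)$-truncated map $Q_i\to P_i$. The construction $P_\bullet\mapsto Q_\bullet$ commutes with finite products, filtered colimits, restriction, and stalks.

We claim that $Q_i(W)$ is $i$-connective when $W$ has rank $\leq1$. For $i=0$ this holds because $P_{-1}\to P_0$ is null. Suppose it holds for $i-1$. The map $Q_{i-1}(W)\to P_i(W)$ factors through the $(i-1)$-connective map $Q_{i-1}(W)\to*$. By uniqueness of factorizations, there is an $(i-1)$-connective map $*\to Q_i(W)$, which proves the claim.

We also claim that $Q_i$ is excisive. This uses only that the $P_i$ are excisive and terminal on $A^\flat$-schemes. These properties pass to direct images on the finitely generated subrings of $A$ containing $s_1,\dots,s_r$. By \eqref{eq:approx}, we may thus assume $A$ finitely generated. For an hvr $W$ and a prime $\p\subset W$, we have
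\[
P_\bullet(\kappa(\p))\simeq*,\qquad P_\bullet(W)\simeq P_\bullet(W_\p)\times P_\bullet(W/\p).
\]
The same then holds for $Q_\bullet$. So $Q_i$ satisfies henselian v-excision, and it is excisive by Theorem \ref{thm:excision}.

Proposition \ref{prop:connective} now gives a section of $Q_{\delta+1}$, hence of $P_{\delta+1}$.
\end{proof}

\begin{thm}\label{thm:descent}
The space $\M(A)$ is finite-dimensional if and only if every excisive sheaf on $X=\Spec A$ satisfies descent along every cdarc cover $Y\to X$.
\end{thm}

\begin{proof}[Proof of sufficiency]
Choose $\delta$ with $\max(\delta(A),0)\leq\delta<\infty$, and let $F$ be excisive. Let $J_n$ be the $n$-fold join of $Y$ with itself in presheaves on $\Sch_X$, and put
\[
F_n=F^{J_n}=\lim_{\varnothing\neq I\subset\{1,\dots,n\}}F(-\times_XY^I).
\]
This is an excisive sheaf. The colimit of the $J_n$ is the sieve generated by $Y$, so we must show that $F(X)\to\lim_nF_n(X)$ is an equivalence. Fix a point of the target, and let $P_n$ be the fiber of $F\to F_n$ over it. We must show that $\lim_nP_n(X)$ is contractible.

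Over an hvr of rank $\leq1$, the scheme $Y$ has a section, so $J_n\to J_{n+1}$ factors through $J_n\star*\simeq*$. Thus $F_{n+1}\to F_n$ factors there through $F$, compatibly with the maps from $F$. So $P_{n+1}\to P_n$ is null in rank $\leq1$.

Let $k=\delta+3$, let $K$ be a finite complex, possibly empty, and let $g\colon K\to P_{n+k}(X)$ be a map. For $n\leq j\leq n+k$, take the fiber of the diagonal $P_j\to P_j^K$ over the image of $g$. These fibers form a sequence as in Proposition \ref{prop:null}. Hence $K\to P_n(X)$ factors through a point. So every $P_n(X)$ is nonempty, and $P_{n+k}(X)\to P_n(X)$ is trivial on $\pi_0$ and on all homotopy groups. The limit of such a tower is contractible.
\end{proof}

\begin{proof}[Proof of necessity]
We use only the cdarc cover
\[
Y=\Spec\prod_{v\in\Val(A)}R_v\longrightarrow X.
\]
The connected components of $Y$ are spectra of valuation rings. So for each $s\in A$ the continuous map $\M_s(Y)\to\pi_0(Y)$ is injective, and $\M_s(Y)$ is profinite.

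Let $G\in\Shv(\M_s(A))$ be $\infty$-connective. Its pullback to $\M_s(Y)$ is terminal, so $F_G$ is terminal on $Y$-schemes. Descent gives $F_G(X)\simeq*$. Thus $\Shv(\M_s(A))$ satisfies \HH{\infty}. By Lemmas \ref{lem:top}(2) and \ref{lem:delta}, it remains to bound the cohomological dimension of $\M_s(A)$ uniformly in $s$.

Suppose there is no bound. Choose integers $m_1<m_2<\cdots$, elements $s_n\in A$, abelian sheaves $M_n$, and nonzero classes $\alpha_n\in H^{m_n}(\M_{s_n}(A),M_n)$. By Lemma \ref{lem:FG}, the formulas
\[
E_n=R\Gamma(\M_{s_n}(-),M_n)[m_n],\qquad E=\bigoplus_nE_n
\]
define excisive sheaves of spectra, so they satisfy descent along $Y\to X$.

Let $Y_\bullet$ be the \v Cech nerve of $Y\to X$, and let $B_{n,\bullet}$ be that of $\M_{s_n}(Y)\to\M_{s_n}(A)$. Put $K_n^\bullet=R\Gamma(B_{n,\bullet},M_n)[m_n]$. We have maps
\[
E_n(X)\to K_n^\bullet\to E_n(Y_\bullet).
\]
The spaces $B_{n,j}$ are profinite, so each $K_n^j$ is concentrated in homotopical degree $m_n$. Therefore $\prod_nK_n^\bullet\simeq\bigoplus_nK_n^\bullet$, and the classes $\alpha_n$ assemble to an element of $\pi_0\Tot E(Y_\bullet)$. Its projection to $\pi_0\Tot E_n(Y_\bullet)=\pi_0E_n(X)$ is $\alpha_n\neq0$ for every $n$. So it does not come from $\pi_0E(X)=\bigoplus_n\pi_0E_n(X)$, which contradicts descent for $E$.
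\end{proof}

\begin{cor}\label{cor:both}
For a ring $A$, the following are equivalent:
\begin{enumerate}
\item every sheaf on $\Spec A$ satisfying henselian v-excision has descent along all cdarc covers of $\Spec A$;
\item $\Spec A$ is valuatively hypercomplete and $\M(A)$ is finite-dimensional.
\end{enumerate}
They hold if $\E(\Spec A)$ has finite homotopy dimension, for example if $A$ is of finite type over a product of valuation rings.
\end{cor}

\begin{proof}
Theorems \ref{thm:excision} and \ref{thm:descent} give $(2)\Rightarrow(1)$. They also show that (1) forces $\M(A)$ to be finite-dimensional. Assume (1) and let $F$ be $\infty$-connective. It satisfies henselian v-excision, and its restriction to $\prod_vR_v$ is terminal by Corollary \ref{cor:class}(2). So $F(A)\simeq*$, and Theorem \ref{thm:hyper} applies. The last assertion follows from Theorem \ref{thm:hyper}, Corollary \ref{cor:delta}, and Theorem \ref{thm:dplus2}.
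\end{proof}

\begin{rem}
Deleting the word ``henselian'' and all henselizations from the proofs gives Theorems A and B for rh sheaves, v-excision, and rarc covers. The conditions on $\Val(S)$ and $\M(A)$ are unchanged.
\end{rem}

\subsection{Examples}\label{sub:examples}

Let $\Lambda=\mathbf F_\ell$, for a prime $\ell$ invertible on all schemes below. We now also use finitary cdh sheaves with values in $D(\Lambda)$.

\begin{constr}\label{con:cube}
Let $E$ be such a sheaf on $\Spec B$, and let $S=\Spec B[x_1,x_2,\dots]$. Define sheaves on $S$ by $E_0=E$ and
\[
E_m(Y)=\cofib\bigl(E_{m-1}(Y)\to E_{m-1}(Y/x_m)\oplus E_{m-1}(Y/(x_m-1))\bigr).
\]
Restriction to $Y/x_m$ gives a map $E_{m-1}\to E_m$, and we put $E_\infty=\colim_mE_m$. The map $E_{m-1}(Y)\to E_m(Y)$ is null if $x_m$ or $x_m-1$ is invertible on $Y$. Hence \emph{$E_\infty$ vanishes on all local rings}.

Suppose that $E(B)\simeq E(\A^r_B)$ for all $r$. By induction on $m$, we get $E(B)\simeq E_m(Y)$ for every face $Y\subset S$ obtained by setting finitely many $x_i$ with $i>m$ equal to $0$ or $1$. Indeed, $E_m(Y)$ is then the cofiber of the diagonal $E(B)\to E(B)^{\oplus2}$. In particular, $E_\infty(S)\simeq E(B)$.
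\end{constr}

\begin{constr}\label{con:nearby}
Let $s,t\in B$. For a $B$-scheme $Y$, with inclusions $i\colon Y/s\to Y$ and $j\colon Y[1/t]\to Y$, put
\[
N(Y)=R\Gamma_\et(Y/s,\,i^*Rj_*\Lambda).
\]
For $s=t$ this is the cohomology of nearby cycles; compare \cite[\S6]{BM}. The functor $N$ is a finitary \'etale sheaf. Let $Y$ be proper over a $B$-algebra $A$, and let $A^h$ be the henselization of $A$ along $s$. Proper base change and its affine analogue \cite{Gab} give $N(Y)\simeq R\Gamma_\et(Y\otimes_AA^h[1/t],\Lambda)$. So $N$ inherits abstract blowup excision from \'etale cohomology, and it is a cdh sheaf. It vanishes where $t=0$ and where $s$ is invertible.

Suppose that $B$ is a valuation ring with algebraically closed fraction field $B[1/t]$ and maximal ideal $\sqrt{sB}$. Then $N(\A^r_B)\simeq\Lambda$ for all $r$, by smooth base change.
\end{constr}

\begin{exam}[Failure of Milnor excision]\label{ex:explicit}
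Let $V$ be a valuation ring with algebraically closed fraction field and primes $0\subsetneq\p\subsetneq\mathfrak m$. Choose $0\neq t\in\p$ and $s\in\mathfrak m\setminus\p$, and let $S=\Spec V[x_1,x_2,\dots]$. The sheaf $N_\infty$ vanishes on all local rings, so it satisfies henselian v-excision. It also vanishes on $V_\p$-schemes and on $V/\p$-schemes, while $N_\infty(S)\simeq\Lambda$. So it violates excision for the Milnor square obtained from $(V,\p)$ by adjoining $x_1,x_2,\dots$.
\end{exam}

\begin{exam}[A hypercomplete counterexample]
Let $V$ be a valuation ring of rank $1$ with algebraically closed fraction field, and let $\varpi$ be a nonzero nonunit. Put $B=\prod_{n\geq1}V$, $s=(\varpi)_n$, $t=(\varpi^n)_n$, and $S=\Spec B[x_1,x_2,\dots]$. Let $S_n\subset S$ be the clopen subscheme given by the $n$th factor. Let $S_{\geq m}$ be the complement of $S_1,\dots,S_{m-1}$, and let $S_\infty=\lim_mS_{\geq m}$.

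Apply Construction \ref{con:cube} to $N$, but perform the $m$th step only over $S_{\geq m}$, making no change over its complement. The resulting sheaf $N'$ restricts to $N_n$ on $S_n$ and to $N_\infty$ on $S_\infty$. For $Y$ over $S_n$, we have
\[
N(Y)\simeq\cofib\bigl(R\Gamma_\et(Y,\Lambda)\to R\Gamma_\et(Y/s,\Lambda)\oplus R\Gamma_\et(Y[1/s],\Lambda)\bigr).
\]
So $N_n$ is truncated there, and it is excisive because \'etale cohomology is \cite[Theorem 5.4]{BM}. Every hvr over $S$ lies over some $S_n$ or over $S_\infty$. Hence $N'$ satisfies henselian v-excision.

Let $F$ be the hypercompletion of $\Omega^\infty N'$ in $\E(S)$. It has the same stalks, so it satisfies henselian v-excision. It is trivial on $\{t=0\}$ and on $\{|s|=1\}$, and it agrees with $\Omega^\infty N_n$ on $S_n$. Its sections $0$ and $1$ are therefore distinct on every $S_n$, hence on every $S_{\geq m}$, hence on $S_\infty$. But on $S_\infty$ the element $t$ is divisible by all powers of $s$. By Proposition \ref{prop:elementary}, $F$ is not excisive.
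\end{exam}

\begin{exam}[Infinite affine space]\label{ex:affine}
Let $k$ be algebraically closed and $P=k[x_1,x_2,\dots]$. The monomial seminorms form a Hilbert cube in $\M(P)$, so $\M(P)$ is infinite-dimensional.

Let $E=R\Gamma_\et(-,\Lambda)$, and let $F$ be the sheaf of paths from $0$ to $1$ in $\Omega^\infty E_\infty$. It is $\infty$-connective and has no global section, so $\Spec P$ is not valuatively hypercomplete. By Corollary \ref{cor:class}(3), neither is $\Spec B[x_1,x_2,\dots]$ for any nonzero ring $B$.

In fact, $F$ has no section over any modification of $\Spec P$. Otherwise, noetherian approximation gives $r\geq m$ and a modification $f\colon Y\to\A^r_k$ with $1=0$ in $H^0E_m(Y)$. As $\A^r_k$ is smooth and $f$ is birational, the fundamental class of $Y$ gives a retraction of $\Lambda\to Rf_*\Lambda$. By proper base change, $E\to E(-\times_{\A^r}Y)$ then has a retraction. So $\Lambda\simeq E_m(\A^r_k)\to E_m(Y)$ is split injective, a contradiction.
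\end{exam}

\begin{exam}[A scheme with two points]
With the same notation, let $K=\Frac P$ and $A=k+sK[[s]]$. This is a local domain of Krull dimension $1$. A point of $\M(A)$ with $|s|\neq0$ extends to $K((s))$. It is bounded by $1$ on $K[[s]]$, since $|sf^n|\leq1$ for all $f\in K[[s]]$ and all $n$. Hence $|s|\colon\M(A)\to[0,1]$ is a homeomorphism.

Suppose that $\Spec A$ were valuatively hypercomplete, and put $A'=P+sK[[s]]$. Since $A$ and $A'$ have the same fraction field, the window $C_0\subset\Val(A')$ injects into $\Val(A)$. It satisfies \HH{\infty} by Proposition \ref{prop:relative}. So the $\infty$-connective sheaf $F(-\otimes_{A'}P)$ has a section on $C_0$. Lemma \ref{lem:modif}(2), with $R=K[[s]]$, now contradicts Example \ref{ex:affine}.
\end{exam}

\begin{exam}[A noetherian ring]
Nagata's noetherian ring $A$ of infinite Krull dimension is valuatively hypercomplete by Corollary \ref{cor:class}(1). It has local rings of the form $K_n[y_1,\dots,y_n]_{(y_1,\dots,y_n)}$, with $K_n$ a field and $n$ arbitrarily large. The monomial seminorms embed $[0,\frac12]^n$ in $\M(A)$, so $\M(A)$ is infinite-dimensional.
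\end{exam}

\begin{exam}[Sharpness of Theorem \ref{thm:dplus2}]\label{ex:sharp}
Let $V,s,t$ be as in Example \ref{ex:explicit}, and let $D=\{t\neq0,\ |s|<1\}$. Let $Z\subset\A^{d+1}_V$ be the union of the hyperplanes $x_i=0$ and $x_i=1$. By descent for this closed cover, $N(Z)\simeq C^*(S^d,\Lambda)$, and these classes come from the constant sheaf $\Lambda$. The map $\Lambda\to N$ factors through $L_D\Lambda$. Hence $H^d_\cdh(Z,L_D\Lambda)\neq0$.

Let $M$ be the free sheaf of $\Lambda$-modules on $\Spec(V/t)[1/s]$. For a $V$-scheme $Y$, let $M'(Y)$ be the total fiber of $R\Gamma_\cdh(-,M)$ on the elementary square of $(Y,s,t)$. The sheaf $M'$ lives on $D$. For an hvr $W$ over $D$, the only nonzero corner of the square is $M((W/t)[1/s])=\Lambda$. So the tautological section gives a map $L_D\Lambda[-2]\to M'$ that is an equivalence on stalks. It is an equivalence because $V$ has finite rank. Thus $H^{d+2}M'(Z)\neq0$.

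Let $X_1$ consist of two copies of $\Spec V$ glued along $\Spec V/t$, and $X_2$ of two copies glued along $\Spec V[1/s]$. For any $D(\Lambda)$-valued sheaf $G$, we have, naturally in $Y$,
\[
G(Y\times_VX_1)\simeq G(Y)\oplus\fib\bigl(G(Y)\to G(Y/t)\bigr),
\]
and similarly for $X_2$. So $M'(Z)$ is a summand of $R\Gamma_\cdh(X,M)$, where $X=Z\times_VX_1\times_VX_2$. The scheme $X$ is finitely presented of relative dimension $d$ over $V$, and $H^{d+2}_\cdh(X,M)\neq0$. Therefore $\E(X)$ has homotopy dimension exactly $d+2$.
\end{exam}

\end{document}
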